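# Existence, Homophily, and Instability in Network Formation for Mutual Support

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a mutual support game, people benefit from their direct connections, and the value of a contact depends on whom else that contact supports. Referral and co-authorship networks are the standard examples. These externalities can rule out a stable network, and a large population does not repair the problem, as it does in matching markets without externalities.

We determine exactly which preferences guarantee stability in large populations with bounded degrees. The criterion concerns one individual at a time, and we call preferences that meet it *settled*. For finitely many types with settled preferences, every population has a network that is exactly stable outside a set whose size is independent of the population size. Every such population also has a replica with an exact equilibrium. Arbitrary heterogeneous preferences with substitutable contacts and negative degree externalities are settled. Conversely, any unsettled preference can be combined with preferences of this kind so that every network is unstable for a constant fraction of the population.

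As applications, we obtain existence for heterogeneous professional networking and co-author games, and a general form of status homophily. We also show that subsidizing selected links can destroy even approximate stability.

## 1 Introduction

A professional contact is a shared resource. Someone who hears of a spare job can pass it to only one person, so each connection she adds makes her less useful to the others. They may respond by leaving or by finding more contacts, which in turn changes their own value.

Dwork, Hays, Kleinberg, and Raghavan [8] study this feedback in their Professional Networking Game. For identical individuals, they construct equilibria and bound their inefficiency and inequality. They identify a broader class of *mutual support games* and ask for a general account of it. They also ask for an analysis of heterogeneous populations and suggest subsidizing links.

Any such account must first establish whether there are equilibria to analyze. A follow-up paper leaves existence for general parameters open even in a two-group variant [9]. Two difficulties stand in the way.

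First, heterogeneous individuals may need contacts of other types. We cannot then build a regular graph within each type. Demand must balance between every two types at every two degrees, and those degrees are themselves determined by demand.

Second, instability need not be a rounding error. Without externalities, pairwise stable outcomes exist in large markets for arbitrary preferences [16]. Here, one added link has a substantial effect on an individual's existing contacts however large the population is. Stability can therefore fail throughout the network.

**Our contributions.** We consider games in which utility depends on the characteristics of one's contacts and of their contacts. The effect of the latter is recorded by a number that we call a contact's *load*. The main example of a load is degree.

A preference is *settled* if its owner can always come to rest when facing a fixed menu on which a higher load of her own gives her access only to more heavily loaded contacts. Our main result is that this one-person condition governs existence.

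* If all preferences are settled, every population with $k$ types, degree bound $D$, and loads at most $L$ has a network that is stable with at most $3(kDL)^2$ exceptions. If the type counts are divisible by a suitable constant, no exceptions are needed (Theorem 4.2).
* The condition holds whenever contacts are substitutes and less-connected contacts are preferred. No common ranking, potential function, transfers, or two-sided structure is needed (Proposition 4.3).
* Any unsettled preference can force $\Omega(n)$ exceptions among $n$ individuals. The settled preferences thus form the unique maximal domain for existence that contains the substitutable ones (Theorem 4.6 and Corollary 4.7).

Section 5 extends status homophily to individuals who disagree about which contacts are desirable. Section 6 shows that link subsidies can make professional networking preferences unsettled. Proofs are in the appendices.

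## 2 Related work

One strand of literature concerns the existence of pairwise stable networks, introduced by Jackson and Wolinsky [15]. The general results rely on potential-like functions [14], on complementarities between links [13, 21], or on allowing fractional links [2]. Calvó-Armengol [3] and Dwork et al. [8] prove existence for job contact networks of identical individuals. Morrill [19] studies a general class of negative degree externalities with a common payoff function. We allow discrete links, negative externalities, and unrelated preferences across types at the same time.

A second strand obtains stable matchings from the size of the market [1, 5]. The closest result is that of Jagadeesan and Vocke [16], who prove that pairwise stable, and even tree-stable, outcomes exist in a continuum economy where agents have arbitrary preferences over their own contracts. Greinecker and Vocke [11] extend it to general type and contract spaces. In those models, an agent does not care about her partners' other partners. Externalities are allowed in large one-to-one and many-to-one markets in [4, 10]. For finite two-sided markets, existence is known under monotone externalities [20] and for certain forms of many-to-one congestion [22]; see also [18] for congestion games. In our setting, both ends of a link may have many partners and may be congested.

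Several of our tools are borrowed. Clearing a market by rationing only one side goes back to Drèze [7], and fixed points over access to partners are familiar from large matching markets [1, 16]. Describing a network by the frequencies of local configurations follows [6]. Our substitutes condition adapts that of Kelso and Crawford [17], with loads in place of prices, and our converse is a maximal domain theorem in the style of [12]. The new ingredients are the one-person criterion and a rationing scheme that keeps menus monotone while excluding blocking pairs (Lemma A.1).

## 3 A model of mutual support in networks

The population is $[n]=\{1,\dots,n\}$. A network $E$ is a simple undirected graph on $[n]$, with neighborhoods $N_i(E)$ and degrees $d_i$. Each individual has a *characteristic* $z_i$, drawn from a countably infinite set of possible labels.

**Contacts and loads.** A *contact* is a pair $(z,m)$ of a characteristic and a load $m\in\mathbb N=\{1,2,\dots\}$. A *bundle* $S$ is a finite multiset of contacts, and $Z(S)$ is its multiset of characteristics. We use $+$ and $-$ for multiset operations. A *preference* consists of two functions:

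* a load function $\ell(Z,z)\in\mathbb N$, giving the load that an individual presents to a neighbor with characteristic $z$ when her neighbors' characteristics are $Z$;
* a utility function $u(S)\in\mathbb R\cup\{-\infty\}$.

A *type* is a characteristic together with a preference. If $Z_j$ is the multiset of characteristics of $j$'s neighbors, then $i$ has bundle and utility

$$S_i(E)=\{(z_j,\ell_j(Z_j,z_i)):j\in N_i(E)\},\qquad u_i(E)=u_i(S_i(E)).$$

We speak of *degree loads* when $\ell(Z,z)=|Z|$. Other load functions describe weighted congestion or the absence of externalities. Since a load function may simply enumerate multisets, any dependence on the characteristics of contacts' contacts can be written in this form.

A bundle $S$ is *tenable* if $u(S)>-\infty$ and removing a single contact does not raise utility. An individual with bundle $S$ *wants* a contact $x$ if $u(S-S'+x)>u(S)$ for some $S'\subseteq S$.

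We make three standing assumptions on each preference. The value $u(\varnothing)$ is finite. Only finitely many characteristics are *acceptable*, and bundles containing any other have utility $-\infty$. Finally, tenable bundles have bounded size. For a finite set of types, $D\ge1$ denotes a common bound on this size.

**The professional networking game.** Our running example has degree loads and

$$u_i(E)=1-q_i\prod_{j\in N_i(E)}\bigl(1-r_{ij}\,\pi_j(d_j)\bigr)-c_i(d_i).\tag{1}$$

Individual $j$ receives a random number $X_j$ of opportunities and needs one with probability $q_j=\mathbb P[X_j=0]$. With $m$ neighbors, she passes one to a given neighbor with probability

$$\pi_j(m)=\mathbb E\bigl[\min\{(X_j-1)^+/m,\,1\}\bigr],$$

which is nonincreasing in $m$. The opportunity suits $i$ with probability $r_{ij}$, which depends on $z_i$ and $z_j$. The cost $c_i$ is convex with increments at least $\gamma>0$. Marginal benefits sum to at most one, so we may take $D=\lceil1/\gamma\rceil$. The generalized game of [8] is the case $r_{ij}=1$ and $c_i(d)=\gamma d$.

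**Equilibrium concept.** Write $\ell^+(S,z)=\ell(Z(S)+z,z)$ for the load presented to a new neighbor. Two distinct unconnected individuals $i,j$ *block* if

$$i\text{ wants }\bigl(z_j,\ell_j^+(S_j,z_i)\bigr)\quad\text{and}\quad j\text{ wants }\bigl(z_i,\ell_i^+(S_i,z_j)\bigr).$$

A network is an *equilibrium* if all bundles are tenable and no pair blocks. This is the defection-free pairwise Nash equilibrium of [8, 9]. As there, each member of a pair accounts for the links that she drops, but not for those her new partner drops.

A network is *stable with $K$ exceptions* if its degrees are at most $D$ and there is a set $X$ of at most $K$ individuals such that everyone outside $X$ has a tenable bundle and no two individuals outside $X$ block. This definition allows no slack in utilities.

## 4 Equilibrium analysis

### 4.1 Settled preferences.

A *menu* $P$ assigns to each characteristic $z$ a nondecreasing function $P_z:\mathbb N\to\mathbb N\cup\{\infty\}$. An individual who presents load $a$ to contacts with characteristic $z$ can have as many of them as she likes, each with load $P_z(a)$. The value $\infty$ means that none is available.

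**Definition 4.1.** A *response* to a menu $P$ is a bundle $S$ such that

1. every $(z,m)\in S$ has $m=P_z(\ell(Z(S),z))$;
2. $S$ is tenable;
3. at $S$, the individual wants no contact $(z,m)$ with $m\ge P_z(\ell^+(S,z))$.

A preference is *settled* if it has a response to every menu.

With degree loads, the individual must find $d$ contacts at the terms $P(d)$ whom she is willing to keep, and she must decline a further contact at the terms $P(d+1)$ or at any higher load.

For an example of failure, take one acceptable characteristic and write bundles as multisets of loads. Let $u(\varnothing)=0$, $u(\{1\})=1$, and $u(\{1,1\})=u(\{1,2\})=2$, with all other values $-\infty$. Under degree loads, the menu $P(a)=a$ has no response. With zero or one contacts the individual wants another, and larger bundles on the menu are untenable.

### 4.2 Existence of equilibria.

**Theorem 4.2.** *Fix $k$ types with settled preferences and degree bound $D$. Let $L$ bound their load functions on multisets of at most $D+1$ of their characteristics.*

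*(a) There is an integer $R=R(k,D,L)$ such that an equilibrium exists whenever the number of individuals of each type is divisible by $R$.*

*(b) Every population of these types has a network that is stable with $3(kDL)^2$ exceptions.*

For degree loads, $L=D+1$. Since each individual may be her own type, part (a) shows that every finite society with settled preferences has a replica with an exact equilibrium.

The proof sets up a market for each pair of types and each pair of loads. In each market, one side has access for certain and the other has access by lottery. These access rights need not form a monotone menu, so an individual might have no response to them. We therefore let each individual walk along a monotone staircase through the markets open to her.

This discards some access, which could leave blocking pairs. The key observation is that the staircases of two opposite sides always cover every pair of loads, whatever the outcomes of their lotteries. So in any potential blocking pair, one member has already declined the other's terms. Brouwer's theorem then supplies lotteries that clear all markets.

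### 4.3 Substitutes, congestion, and co-authorship.

Call $u$ *load-averse* if raising a contact's load never raises utility.

To define substitutes, consider any finite list of candidates with given characteristics and loads $m_j\in\mathbb N\cup\{\infty\}$. A subset is *optimal* if it maximizes utility among subsets of the candidates with finite loads. Call $u$ *substitutable* if, whenever $T$ is optimal and one load $m_j$ is lowered, some subset of $T\cup\{j\}$ is optimal afterward. Thus improving one candidate never creates a need for another.

Call $u$ *scored* if $u(S)=F(\{s(x):x\in S\})$ on bundles with acceptable characteristics. Here the scores $s(z,m)\in[0,1]$ are nonincreasing in $m$, and $F$ is real-valued and nondecreasing in each score. Writing $s^d$ for $d$ copies of $s$, we also require that $F(s^d)$ be concave in $d$ and that

$$F(s^d+s')-F(s^d)\le F((s')^{d+1})-F((s')^d)\qquad\text{for }s\ge s'.\tag{2}$$

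**Proposition 4.3.** *The following preferences are settled:*

*(a) degree loads with any load-averse substitutable utility;*

*(b) degree loads with any scored utility;*

*(c) a constant load with any load-averse utility;*

*(d) load equal to the total of positive integer weights $w_z$ of one's contacts, with utility $|S|$ for bundles of at most $D$ acceptable contacts and $-\infty$ otherwise.*

Part (a) gives a general existence theorem for negative degree externalities. Part (c) allows arbitrary complementarities, and recovers pairwise existence without externalities [16] for one kind of link. Part (d) describes the resources in a weighted congestion game. All four kinds of individuals may be present in one population.

**Corollary 4.4.** *Theorem 4.2 applies to the game (1). It also applies to the heterogeneous version of the co-author game of [15], in which*

$$u_i(E)=1+\Bigl(1+\frac1{d_i}\Bigr)\sum_{j\in N_i(E)}\frac{r_{ij}}{d_j}-c_i(d_i)$$

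*for $d_i\ge1$, isolated individuals receive $-c_i(0)$, $r_{ij}\in[0,1]$, and $c_i$ is convex with increments eventually greater than one.*

*Suppose instead that individuals in (1) have characteristics in a compact metric space, on which $q$, $r$, and each $\pi(m)$ and $c(m)$ are continuous. For every $\varepsilon>0$, there is a $K$ such that every population has a network that is stable with $K$ exceptions when gains of at most $\varepsilon$ are ignored.*

The last statement covers the generalized game of [8] with a different, arbitrary opportunity distribution for every individual. Even in that game, exceptions cannot be avoided.

**Proposition 4.5.** *For every $n\ge3$, some instance of the generalized game of [8] has no equilibrium. In the game (1), populations with $k$ types can require $\lfloor k/3\rfloor$ exceptions.*

### 4.4 A converse.

Call the preferences in Proposition 4.3(a) *standard*.

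**Theorem 4.6.** *For any unsettled preference, there are a population whose members have either that preference or standard preferences, and a degree bound $D$, with the following property. For every $N$, no network on the $N$-fold replica is stable with fewer than $N/(D+1)$ exceptions.*

Theorems 4.2 and 4.6 give the characterization directly.

**Corollary 4.7.** *Let $\mathcal C$ be a class of preferences containing the standard ones, and allow these preferences to be paired with any characteristics. The following are equivalent.*

1. *Every preference in $\mathcal C$ is settled.*
2. *Every finite population with preferences in $\mathcal C$ has a replica with an equilibrium.*
3. *For every finite set of types with preferences in $\mathcal C$, all populations have networks that are stable with $O(1)$ exceptions.*
4. *The same holds with $o(n)$ exceptions.*

This is a statement about classes of preferences. A particular society with unsettled members may still have an equilibrium.

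## 5 Homophily at equilibrium

With identical individuals, neighbors have nearly equal degrees at equilibrium [8]. Across types we cannot expect this, since one type may be much scarcer than another. What survives is positive sorting: among links between two given groups, the less-connected members of one are matched with the less-connected members of the other.

Call $u$ *strictly load-averse* if lowering a load in a bundle of finite utility strictly raises utility.

**Proposition 5.1.** *(a) Suppose there are $k$ types, all with degree loads and strictly load-averse utilities. In any network that is stable with $K$ exceptions, there is a set of at most $K+k^2D^2(D+1)$ individuals outside of which no links $ij$ and $i'j'$ satisfy*

$$z_i=z_{i'},\qquad z_j=z_{j'},\qquad d_{i'}\ge d_i+2,\qquad d_j\ge d_{j'}+2.$$

*(b) For all settled preferences, the equilibrium in Theorem 4.2(a) can be chosen to be perfectly sorted. If two links between types $t$ and $t'$ have load pairs $(a,b)$ and $(a',b')$, then $a<a'$ implies $b\le b'$. Neighbors of the same type present equal loads to each other.*

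Part (a) extends the exchange argument of [8]. Taking $i'=j$ and $j'=i$ recovers their degree homophily.

## 6 Platform interventions

By Corollary 4.4, a platform can change individuals' convex cost schedules in (1), or the rates $r_{ij}$ at which opportunities reach different groups, and stability with boundedly many exceptions remains attainable. Subsidizing links between particular groups, as considered in [8, 9], is different.

Take $r_{ij}=1$ in (1), and replace $c_i(d_i)$ by $\sum_{j\in N_i(E)}\gamma_{ij}$, where $\gamma_{ij}=\gamma_{ji}>0$ depends on the two types.

**Proposition 6.1.** *There are four types and a schedule of link costs, obtained by subsidizing a uniform cost, such that along a sequence of growing populations every network needs $\Omega(n)$ exceptions to be stable.*

With uniform costs, each individual ranks contacts on a single scale. With subsidies, she trades value against price. In the example, she replaces several cheap contacts with one expensive contact, exchanges that contact for a moderate one, and then adds cheap contacts until the moderate one leaves. The cycle occurs within a single neighborhood, so a larger population does not remove it.

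## 7 Discussion and future directions

For the games studied here, a guarantee of existence reduces to a condition on each individual separately. To use Theorem 4.2 in a new model, it is enough to solve one person's problem against a monotone menu.

Several questions remain. The worst-case number of exceptions is at least linear and at most quadratic in the number of types. Our proof uses Brouwer's theorem, and we do not know an efficient algorithm when there are many types. Our utilities also exclude preferences for triangles and effects that travel along long paths. In particular, we do not treat the nonlocal costs, such as contagion, that the definition of mutual support games in [8] permits.

## A Technical lemmas

Fix the types and the constants $k,D,L$ of Theorem 4.2.

**Labels and staircases.** A *label* is a tuple $\lambda=(t,t',a,b)\in[k]^2\times[L]^2$. It describes a link seen from type $t$, who presents load $a$, to type $t'$, who presents load $b$. Its *opposite* is $\bar\lambda=(t',t,b,a)$.

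An *access set* $\omega$ is any set of labels that contains $(t,t,a,b)$ exactly when $a\le b$. Define $Q^\omega_{tt'}(0)=1$ and, for $a\in[L]$,

$$Q^\omega_{tt'}(a)=\min\bigl\{b\in[L]:b\ge Q^\omega_{tt'}(a-1),\ (t,t',a,b)\in\omega\bigr\},\tag{3}$$

with $\min\varnothing=\infty$. Set $Q^\omega_{tt'}(a)=\infty$ for $a>L$. These functions are nondecreasing, and $Q^\omega_{tt}(a)=a$ on $[L]$.

Call $\omega$ and $\omega'$ *compatible* if, for every label $\lambda$, either $\lambda\in\omega$ or $\bar\lambda\in\omega'$. This relation is symmetric.

**Lemma A.1.** *If $\omega$ and $\omega'$ are compatible, then for all $t,t'$ and $a,b\in[L]$,*

$$Q^\omega_{tt'}(a)\le b\qquad\text{or}\qquad Q^{\omega'}_{t't}(b)\le a.$$

*Proof.* Take a counterexample with $a+b$ minimal. By compatibility and symmetry, assume $(t,t',a,b)\in\omega$. If $Q^\omega_{tt'}(a-1)\le b$, then (3) gives $Q^\omega_{tt'}(a)\le b$, which is false. Hence $Q^\omega_{tt'}(a-1)>b$, and in particular $a\ge2$. Since also $Q^{\omega'}_{t't}(b)>a>a-1$, the pair $(a-1,b)$ is a smaller counterexample. ∎

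**Roles.** Given $t$ and $\omega$, define a menu by

$$P_z(a)=\min\{Q^\omega_{tt'}(a):z_{t'}=z\}.\tag{4}$$

Fix one response $S$ of type $t$ to this menu. For each contact $(z,b)\in S$, let $a=\ell_t(Z(S),z)$ and fix a type $t'$ attaining the minimum in (4). Create a *stub*, or half-link, with label $(t,t',a,b)$.

The *role* $\rho=(t,\omega)$ carries this bundle and these stubs. It has at most $D$ stubs, and each satisfies

$$b=Q^\omega_{tt'}(a),\qquad (t,t',a,b)\in\omega.\tag{5}$$

For weights $x_\rho\ge0$ on the finitely many roles, let $\delta_\lambda(x)$ be the weighted number of stubs with label $\lambda$.

**Lemma A.2.** *There is an integer $R_0=R_0(k,D,L)$ with the following property. For all nonnegative integers $n_1,\dots,n_k$, there are weights $x\ge0$ such that*

$$\sum_\omega x_{(t,\omega)}=n_t\ \text{ for all }t,\qquad \delta_\lambda(x)=\delta_{\bar\lambda}(x)\ \text{ for all }\lambda.\tag{6}$$

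*Moreover, any two roles of positive weight, equal or distinct, have compatible access sets. At most $k^2L^2$ weights are positive, and $R_0x$ is integral.*

*Proof.* Stubs between equal types have labels $(t,t,a,a)$, so balance for $t=t'$ is automatic. Let $Y$ be the set of vectors $y$, indexed by labels with $t\ne t'$, such that $y_\lambda=-y_{\bar\lambda}\in[-1,1]$. This set is nonempty, compact, and convex.

Given $y\in Y$, draw $\omega$ by including each such label independently with probability $\min\{1,1+y_\lambda\}$. Put $x_{(t,\omega)}(y)=n_t\,\mathbb P_y[\omega]$, which is continuous in $y$. Define $\Phi(y)_\lambda$ by truncating

$$y_\lambda-\delta_\lambda(x(y))+\delta_{\bar\lambda}(x(y))$$

to $[-1,1]$. Then $\Phi$ maps $Y$ continuously into itself, so it has a fixed point $y$ by Brouwer's theorem.

Suppose $\delta_\lambda>\delta_{\bar\lambda}$ at this point. Being fixed forces $y_\lambda=-1$, so $\lambda$ is never included in $\omega$. By (5), $\delta_\lambda=0$, a contradiction. Thus $x(y)$ satisfies (6). Of any two opposite labels, at least one is included with probability one. Hence all access sets of positive probability are compatible with one another and with themselves.

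Now restrict (6) to the roles in the support of $x(y)$ and take a basic nonnegative solution. The system needs at most $k+\binom k2L^2\le k^2L^2$ equations, which bounds the support. Its coefficients are integers of absolute value at most $D$, so its nonzero minors are bounded in terms of $k,D,L$. Let $R_0$ be a common multiple of all positive integers up to that bound. Cramer's rule shows that $R_0x$ is integral. ∎

**Lemma A.3.** *Give some individuals roles of their own types from the support of $x$. Form a simple graph by pairing stubs with opposite labels. Call an individual* complete *if she has a role and all her stubs are paired, and* good *if she and all her neighbors are complete. Then good individuals have tenable bundles, and no two of them block.*

*Proof.* A complete individual's neighbors have the characteristics prescribed by her role. She therefore presents load $a$ along a stub labeled $(t,t',a,b)$. It follows that a good individual has exactly the bundle of her role, which is tenable.

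Let $i,j$ be unconnected good individuals with roles $(t,\omega)$ and $(t',\omega')$. Put $a=\ell_t^+(S_i,z_j)$ and $b=\ell_{t'}^+(S_j,z_i)$. Both lie in $[L]$. By Lemma A.1 and symmetry, assume $Q^\omega_{tt'}(a)\le b$. Then $i$'s menu has $P_{z_j}(a)\le b$. By condition 3 of Definition 4.1, she does not want $(z_j,b)$. ∎

## B Deferred proofs

*Proof of Theorem 4.2.* (a) Let $R=2R_0(D+1)$, and apply Lemma A.2 to the type counts divided by $R$. Create $2R_0x_\rho$ vertices of each role $\rho$. Opposite labels have equally many stubs, and each self-opposite label has an even number. We can therefore pair all stubs to obtain a multigraph, possibly with loops, of maximum degree at most $D$.

To make it simple, replace each vertex $v$ by copies $(v,g)$ for $g\in\mathbb Z_{D+1}$. Orient parallel edges the same way and give them distinct shifts $\sigma\in\mathbb Z_{D+1}$. Give the loops at each vertex distinct shifts in $\{1,\dots,\lfloor D/2\rfloor\}$. For an edge from $v$ to $w$ with shift $\sigma$, pair the corresponding stubs of $(v,g)$ and $(w,g+\sigma)$ for every $g$.

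No two loop shifts, equal or distinct, sum to zero modulo $D+1$, so the resulting graph is simple. It has the required type counts, and everyone is good. By Lemma A.3, it is an equilibrium.

(b) Apply Lemma A.2 to the actual counts, and assign role $\rho$ to $\lfloor x_\rho\rfloor$ individuals. At most $k^2L^2$ individuals receive no role. Rounding removes a total stub weight of at most $Dk^2L^2$.

Greedily pair opposite stubs of distinct unconnected individuals until this is no longer possible. Let $U_\lambda$ be the set of individuals with an unpaired stub labeled $\lambda$. There are two cases.

* If some $j$ lies in $U_{\bar\lambda}$, every member of $U_\lambda$ is $j$ or a neighbor of $j$. Since $d_j\le D-1$, we have $|U_\lambda|\le D$.
* If $U_{\bar\lambda}$ is empty, then $|U_\lambda|$ is at most the excess of $\lambda$-stubs over $\bar\lambda$-stubs. By (6), this is at most the weight of $\bar\lambda$-stubs removed by rounding.

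Summing over labels, at most $2Dk^2L^2$ individuals have unpaired stubs. Each has at most $D-1$ neighbors. The number of individuals who are not good is thus at most $k^2L^2+2D^2k^2L^2\le3(kDL)^2$. Lemma A.3 completes the proof. ∎

*Proof of Proposition 4.3.* Fix a menu $P$.

(a) List $D+1$ candidates of each acceptable characteristic, and set $P_z(0)=P_z(1)$. Call $(d,m,T)$ a *state* if $0\le d\le D$, each $m_j$ lies in $\{P_{z_j}(d),P_{z_j}(d+1)\}$, and $T$ is optimal at $m$ with $|T|\le d$. Optimal sets are tenable, so a state with $d=D$ exists.

Call candidate $j$ *high* if $m_j>P_{z_j}(d)$. Choose a state with $d$ minimal and, subject to this, with the fewest high candidates.

If $j$ is high, lower her load to $P_{z_j}(d)$. Some subset of $T\cup\{j\}$ is then optimal. If $j\in T$ or $|T|<d$, this gives a state with fewer high candidates, which is impossible. Thus no member of $T$ is high, and if $|T|<d$ then no candidate is high. In the latter case $(d-1,m,T)$ would be a state. Hence $|T|=d$, and conditions 1 and 2 hold.

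For every acceptable $z$, some candidate outside $T$ has characteristic $z$ and load at most $P_z(d+1)$. Optimality of $T$ and load aversion give condition 3.

(b) For $d\ge1$, let $s_d$ be the largest score of a contact $(z,P_z(d))$ with $z$ acceptable and $P_z(d)$ finite, if there is one. If $s_{d+1}$ is defined, then so is $s_d$, and $s_d\ge s_{d+1}$.

Let $d$ be the largest integer for which $s_d$ is defined and $F(s_d^d)\ge F(s_d^{d-1})$, or zero if there is none. The degree bound ensures $d\le D$. Take $d$ copies of a contact attaining $s_d$. Conditions 1 and 2 hold.

If $s_{d+1}$ is undefined, condition 3 is immediate. Otherwise, every acceptable contact in that condition has score at most $s_{d+1}$. By (2) and the choice of $d$, adding such a contact gains at most

$$F(s_{d+1}^{d+1})-F(s_{d+1}^d)<0.$$

Adding her while dropping at least one contact gives utility at most $F(s_d^j)$ for some $1\le j\le d$. By concavity, this is at most $F(s_d^d)$.

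(c) Let the constant load be $a$. Choose a best bundle made of the contacts $(z,P_z(a))$. One exists, because removing contacts improves any bundle of finite utility until it is tenable, and only finitely many of these bundles are tenable. Optimality and load aversion show that it is a response.

(d) Let $T_z=\sup\{a:P_z(a)<\infty\}$, with $T_z=0$ if the set is empty. Process acceptable characteristics in nonincreasing order of $T_z$. Add copies of $z$ as long as the size stays at most $D$ and the total weight stays at most $T_z$. The final weight $W$ is at most $T_z$ for every characteristic used, so we can give these contacts loads $P_z(W)$. The bundle is tenable. If it has size $D$, no contact is wanted. Otherwise $P_z(W+w_z)=\infty$ for every acceptable $z$. ∎

*Proof of Corollary 4.4.* Both games are scored. In (1), the score is $r_{ij}\pi_j(m)$, and $1-q_i(1-s)^d-c_i(d)$ is concave in $d$. The benefit of adding $s'$ to $s^d$ is $q_is'(1-s)^d$, which is nonincreasing in $s$. This gives (2).

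In the co-author game, the score is $r_{ij}/m$. The benefit of $s^d$ has successive increments $1+2s,s,s,\dots$, so it is concave. For $d\ge1$, adding $s'$ to $s^d$ gains $((d+2)s'-s)/(d+1)$ before costs, which gives (2). In any bundle of at least two contacts, the marginal benefit of the lowest-scored contact is at most her score. The assumption on costs therefore bounds tenable bundles.

For the last statement, let $D=\lceil1/\gamma\rceil$. Utilities of bundles with size and loads at most $D+1$ are uniformly continuous in the characteristics involved. Round the characteristics to a finite net so that these utilities change by at most $\varepsilon/2$, and apply Theorem 4.2(b). Undoing the rounding changes each gain by at most $\varepsilon$. For the game of [8], use the compact space of pairs $(q,\pi)$, where $\pi$ is a nonincreasing sequence in $[0,1]$, with the product topology. ∎

*Proof of Proposition 4.5.* Let $\gamma=0.03$. Take three individuals as follows, each receiving one opportunity with the remaining probability.

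| | $q$ | Surplus | $\pi(1)$ | $\pi(2)$ | $\gamma/q$ |
|---|---|---|---|---|---|
| $A$ | 0.5 | $\mathbb P[X=2]=0.5$ | 0.5 | 0.25 | 0.06 |
| $B$ | 0.1 | $\mathbb P[X=3]=0.8$ | 0.8 | 0.8 | 0.3 |
| $C$ | 0.15 | $\mathbb P[X=3]=0.4$ | 0.4 | 0.4 | 0.2 |

A contact is worth its cost when it raises the probability of receiving an opportunity by at least $\gamma/q$. None of the eight networks is an equilibrium.

* In the empty network, $A$ and $B$ block.
* In $\{AB\}$, $A$ and $C$ block, since $0.4\cdot0.2>0.06$ and $0.25>0.2$.
* In $\{AC\}$, $C$ replaces $A$ by $B$, who accepts since $0.4>0.3$.
* In $\{BC\}$, $B$ replaces $C$ by $A$, who accepts since $0.8>0.06$.
* In $\{AB,AC\}$ and in the triangle, $B$ drops $A$, since $0.25<0.3$.
* In $\{AB,BC\}$, $B$ drops $C$, since $0.4\cdot0.5<0.3$.
* In $\{AC,BC\}$, $C$ drops $A$, since $0.5\cdot0.2<0.2$.

For larger $n$, add individuals who always receive exactly one opportunity. They are isolated in any equilibrium.

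For the second claim, take $\lfloor k/3\rfloor$ such triples with $r_{ij}=0$ between triples. A triple with no exceptional member would have no outside links and would be in equilibrium, which is impossible. ∎

*Proof of Theorem 4.6.* Let $(\ell,u)$ have no response to the menu $P$. Only finitely many bundles satisfy conditions 1 and 2 of Definition 4.1, and the empty bundle is one of them. For each such $S$, fix a *witness* $(z,a,m)$ such that $a=\ell^+(S,z)$, $P_z(a)\le m<\infty$, and $(z,m)$ is wanted at $S$. Choose two distinct characteristics $z_0,z_*$ that are unacceptable to $u$.

The population has three kinds of individuals. *Centers* have characteristic $z_0$ and preference $(\ell,u)$. *Fillers* have characteristic $z_*$ and degree loads. A filler gets utility 0 from the empty bundle, 1 from a single contact whose characteristic is acceptable to $u$, and $-\infty$ otherwise. This preference is standard.

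For each witness $(z,a,m)$, there is a type of *helper* with characteristic $z$ and degree loads. Define

$$\nu(b)=P_z(b)-1\quad(1\le b\le a),\qquad \nu(a+1)=m-1.$$

This function is nondecreasing with values in $\{0,\dots,m-1\}$. A helper's utility is finite only on bundles consisting of fillers and at most one center, whose load is at most $a$. If there are $f$ fillers and the center has load $b$, with $b=a+1$ when there is no center, her utility is

$$-mb-|f-\nu(b)|.$$

We check that helpers are standard. Utility is strictly decreasing in $b$, so it is load-averse. Tenable bundles have $f\le\nu(b)$, so they have size at most $m$. From any list of candidates, the optimal sets consist of a lowest-load center with load at most $a$, if there is one, and as many fillers as possible up to $\nu(b)$. Improving a filler can only require adding that filler. Improving a center can only require switching to that center and dropping fillers, because $\nu$ is nondecreasing. Hence the utility is substitutable.

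Let $D$ be a common degree bound. Take $N$ centers and $(D+1)N$ helpers of each type. If these number $n_0$ in total, add $Dn_0+N$ fillers. This population is the $N$-fold replica of the one with $N=1$.

Suppose a network is stable with exceptional set $X$, where $|X|<N/(D+1)$. We derive a contradiction in three steps.

First, at most $Dn_0$ fillers are adjacent to a center or helper, and no filler outside $X$ is adjacent to a filler. So some filler outside $X$ is isolated. Every helper outside $X$ must then have $f=\nu(b)$: with more fillers she would drop one, and with fewer she would block with the isolated filler. Her degree is therefore $P_z(b)$ if she has a center of load $b$, and $m-1$ if she has no center.

Second, at most $DN$ helpers are adjacent to a center. So each helper type has a member outside $X$ with no center.

Third, fewer than $N$ individuals lie in $X$ or are adjacent to $X$. Choose a center $i$ who does neither. Her bundle $S$ is tenable, so her neighbors are helpers, and they lie outside $X$. By the first step, $S$ satisfies condition 1.

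Let $(z,a,m)$ be the witness for $S$, and let $j\notin X$ be a helper of that type with no center. Then $j$ has degree $m-1$ and offers the contact $(z,m)$, which $i$ wants. In turn, $i$ offers load $a$, which $j$ prefers to having no center. Thus $i$ and $j$ block. ∎

*Proof of Proposition 5.1.* (a) For each $(z,a,z',b)$, consider the nonexceptional individuals with characteristic $z$ and degree $a$ who have a neighbor with characteristic $z'$ and degree $b$. There are at most $k^2D^2$ such groups. Exclude the exceptional individuals and all members of groups of size at most $D+1$.

Suppose links $ij$ and $i'j'$ as in the statement remain. The group $(z_{j'},d_{j'},z_{i'},d_{i'})$ contains $j'$, so it has at least $D+2$ members. Some member $h$ is neither $i$ nor a neighbor of $i$. Since $d_h+1<d_j$, individual $i$ gains by replacing $j$ with $h$. Since $d_i+1<d_{i'}$, individual $h$ gains by replacing her contact $(z_{i'},d_{i'})$ with $i$. They block, a contradiction.

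(b) Suppose $a<a'$ and $b>b'$. By (5), the type-$t$ end of the first link has $Q^\omega_{tt'}(a)=b>b'$. The type-$t'$ end of the second has $Q^{\omega'}_{t't}(b')=a'>a$. This contradicts Lemma A.1 at $(a,b')$. The final claim follows from $Q^\omega_{tt}(a)=a$. ∎

*Proof of Proposition 6.1.* Let $D=25000$. Type $O$ has $q=0.001$ and receives two opportunities with probability $0.9$, so $\pi_O(m)=0.9/m$. Each of the other three types receives $D+2$ opportunities with the probability $s$ shown below, so $\pi(m)=s$ for $m\le D+1$. All remaining probability is on one opportunity.

| Type | $q$ | $s$ | Cost of a link with $O$ |
|---|---|---|---|
| $H$ | 0.1 | 0.9 | 0.00067 |
| $M$ | 0.0007 | 0.5 | 0.00026 |
| $W$ | 0.1 | 0.1 | 0.000044 |

All other links have the unsubsidized cost 1 and belong to no tenable bundle. Since $D>1/0.000044$, it is a valid degree bound.

An isolated $H$ or $W$ wants an $O$ of load at most 9. An isolated $M$ wants an $O$ of load at most 2, while no tenable bundle of $M$ contains an $O$ of higher load. This is because $0.0007\cdot0.45>0.00026>0.0007\cdot0.3$.

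Type $O$ has utility $1-0.001\Lambda$, where $\Lambda=\prod_j(1-s_j)+\sum_j\kappa_j$ and $(\kappa_H,\kappa_M,\kappa_W)=(0.67,0.26,0.044)$. In her tenable bundles, an $H$ appears only alone, because $0.1s_j<\kappa_j$ for all three types. There is at most one $M$, because $0.25<0.26$. There are at most eight $W$'s, because $0.1\cdot0.9^8<0.044$.

Take $N$ individuals of type $O$ and $10N$ of each other type. Suppose a network is stable with exceptional set $X$, where $|X|<N/(D+1)$. Let $X'$ consist of $X$ and its neighbors, so $|X'|<N$.

An individual of type $H$, $M$, or $W$ outside $X'$ can be adjacent only to type-$O$ individuals outside $X$. These have at most $9N$ links in total. Hence each of the three types has an isolated member outside $X'$.

Choose an $O$ outside $X'$. Her neighbors are nonexceptional, so her bundle is $H$, $M$, $MW$, or $W^j$ with $0\le j\le8$. We have

$$\Lambda(W^j)\ge\Lambda(W^8)>0.78>\Lambda(H)=0.77>\Lambda(M)=0.76>\Lambda(MW)=0.754>\Lambda(MWW)=0.753.$$

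She therefore blocks with an isolated $H$ if she holds $W^j$, with an isolated $M$ if she holds $H$, and with an isolated $W$ otherwise. This contradiction shows that at least $N/(D+1)$ exceptions are needed, where $n=31N$. ∎
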